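# Anchored Resolutions from a Single Null-Homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of VandeBogert's main theorem on anchored resolutions of $\mathbb Z/d\mathbb Z$-graded differential modules. Flag-preserving lifts and their uniqueness both come from one null-homotopy into a filtered mapping cone. The proof uses no perturbation lemma, Cartan–Eilenberg resolution or spectral sequence. Apart from the statement on minimality, it works over any ring and needs no finiteness hypothesis. We also derive the resulting total rank bound for $\mathbb Z/2\mathbb Z$-graded flags.

## 1. Introduction

Forgetting the homological degree of a complex leaves a module with an endomorphism $\partial$ of square zero, called a **differential module**. Avramov–Buchweitz–Iyengar [ABI07] showed that a filtration can often stand in for the lost degree. A **projective flag** is a differential module $F$ with an exhaustive filtration
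$$0=F^{-1}\subset F^0\subset F^1\subset\cdots,\qquad \partial F^n\subset F^{n-1},$$
whose quotients $A_n=F^n/F^{n-1}$ are projective. The induced maps $\delta:A_n\to A_{n-1}$ form a complex $A$, the **anchor** of $F$.

An **anchored resolution** of a differential module $D$ is a quasi-isomorphism $\varepsilon:F\to D$ from a projective flag whose anchor is exact in positive degrees. The anchor then resolves $H(D)$ (Remark 2.2). Brown–Erman [BE22] proved that anchored resolutions exist, and VandeBogert [Van24] established their lifting and uniqueness properties. Our purpose is to simplify the proofs of those properties.

### 1.1. Maps into Anchored Resolutions

A morphism $g:P\to F$ of projective flags is **flag-preserving** if $g(P^n)\subset F^n$ for all $n$. A **flag homotopy** is a homotopy $s$ with $s(P^n)\subset F^{n+1}$ for all $n$. Write $[P,D]$ for morphisms modulo homotopy, and $[P,F]_{\rm fl}$ for flag-preserving morphisms modulo flag homotopy.

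**Theorem 1.1.** *Let $\varepsilon:F\to D$ be an anchored resolution and $P$ any projective flag. Composition with $\varepsilon$ is a bijection $[P,F]_{\rm fl}\to[P,D]$.*

### 1.2. Existence and Uniqueness

From Theorem 1.1 and a direct construction we obtain the main theorem of [Van24], namely its Theorem 3.2, together with its Theorems 1.2 and 1.4. An anchored resolution is **quasiminimal** if its anchor is a minimal free resolution.

**Theorem 1.2.** *Let $D$ be a $\mathbb Z/d\mathbb Z$-graded differential $R$-module.*

1. *Every projective resolution of $H(D)$ is the anchor of an anchored resolution of $D$.*
2. *Let $\phi:D\to D'$ be a morphism, and let $\varepsilon:F\to D$ and $\varepsilon':F'\to D'$ be any anchored resolutions. There is a flag-preserving morphism $\widetilde\phi:F\to F'$ with $\varepsilon'\widetilde\phi\simeq\phi\varepsilon$. It is unique up to flag homotopy.*
3. *Any two anchored resolutions of $D$ are flag homotopy equivalent.*
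4. *Every morphism from a projective flag to a projective flag anchored on a resolution is homotopic to a flag-preserving morphism.*
5. *Suppose $R$ is commutative Noetherian, and either local or positively graded over a field. If $H(D)$ is finitely generated, then $D$ has a quasiminimal resolution $F$, unique up to isomorphism of flags. Every anchored resolution of $D$ is, as a flag, the direct sum of $F$ and a flag contractible by a flag homotopy.*

The proof in [Van24] lifts morphisms to Cartan–Eilenberg resolutions and explicitly resolves the boundaries and cycles of an anchored flag. It then uses the perturbation lemma to recover that flag as a deformation retract. Lemmas 2.1 and 2.3 below replace all of these steps.

The closest precedent for our argument is Gugenheim–May's theory of distinguished resolutions of dg modules [GM74], presented in [BMR14, §11]. It is relevant because differential modules can be viewed as dg modules over a Laurent polynomial ring [BE22, §2.1]. The idea of filtering the cone of the augmentation is due to Gugenheim–May, and Theorem 1.1 is a form of their comparison theorem. Huebschmann [Hue04, Theorem 2.5] proves a related bijection for multialgebras by a double induction.

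Our contribution is the economy of the proof. One induction produces lifts and homotopies alike, and the filtered exactness it needs follows from choosing a preimage of least filtration degree. The construction for part (1) is not new. It is the cycle-killing procedure of [BE22, Construction 2.8], carried out with a prescribed finite resolution in characteristic two in [Van26, §3].

### 1.3. The Total Rank Bound

A local ring $R$ is **quasi-Roberts** if $\chi\circ\psi^2=2^{\dim R}\chi$ on perfect complexes with finite length homology. Here $\psi^2$ is the second Adams operation of Gillet–Soulé. Complete intersections are examples [GS87, 7.1]. The application in [Van24, Theorem 1.6] is the following.

**Theorem 1.3.** *Let $R$ be commutative Noetherian. Let $D$ be a $\mathbb Z/2\mathbb Z$-graded projective flag whose homology is finitely generated, has finite projective dimension, and lies in one parity. Let $\mathfrak p$ be a minimal prime of $\operatorname{Ann}H(D)$. Suppose that $R_{\mathfrak p}$ either*

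1. *is quasi-Roberts and has no $2$-torsion, or*
2. *contains a field of characteristic other than $2$.*

*Then $\operatorname{rank}D_{\mathfrak p}\ge 2^{\operatorname{ht}\mathfrak p}$.*

The exponent in [Van24] is written as $\dim R-\dim H(D)$, and the proof there identifies it with $\dim R_{\mathfrak p}$. We use the latter because the former does not give a valid bound in general. Over $k[[t]][x]$, the Koszul complex on $tx-1$ has rank $2$, while $\dim R-\dim H(D)=2$.

The argument in [Van24, Theorem 4.15] treats case (1) when $2$ is a unit, and case (2) in positive characteristic. Section 4 proves these cases, likewise by Walker's method [Wal17]. Appendix A supplies the remaining cases of the statement. Neither is used for Theorems 1.1 and 1.2.

### Conventions

Unless stated otherwise, $R$ is any ring and $d\ge0$. Modules and submodules are $\mathbb Z/d\mathbb Z$-graded. Differentials, morphisms and homotopies have degrees $-1$, $0$ and $1$, respectively. Projective resolutions are regraded so that their differentials have degree $-1$. The suspension $\Sigma$ raises degrees by one and negates the differential. If $R$ has an auxiliary grading, the same proofs apply with homogeneous choices, for differentials of any fixed internal degree.

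## 2. The Filtered Mapping Cone

This section proves Theorem 1.1. Fix an anchored resolution $\varepsilon:F\to D$ with anchor $A$. Its mapping cone
$$C=D\oplus\Sigma F,\qquad \partial(y,x)=(\partial y+\varepsilon x,\,-\partial x),\tag{2.1}$$
is exact. For $n\ge0$ put $C^n=D\oplus\Sigma F^{n-1}$, so that $C^0=D$.

### 2.1. Null-Homotopies with Controlled Filtration

**Lemma 2.1.** *For $n\ge0$, every cycle in $C^n$ lies in $\partial C^{n+1}$.*

*Proof.* Since $C$ is exact, the cycle equals $\partial(y,x)$ with $x\in F^m$ for some $m\ge n$. Choose such an expression with $m$ least, and suppose $m>n$. Then $\partial x\in F^{n-1}\subset F^{m-2}$, so the class of $x$ in $A_m$ is a cycle. As $m\ge1$, this class is a boundary, so $x-\partial w\in F^{m-1}$ for some $w\in F^{m+1}$. The element
$$(y,x)+\partial(0,w)=(y+\varepsilon w,\ x-\partial w)$$
has the same boundary as $(y,x)$, contradicting the choice of $m$. Hence $m=n$. ∎

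**Remark 2.2.** The case $n=0$ shows that $\varepsilon$ maps $H_0(A)=F^0/\partial F^1$ onto $H(D)$. If $x\in F^0$ and $\varepsilon x=\partial y$, then $(-y,x)$ is a cycle in $C^1$, so the case $n=1$ gives $x\in\partial F^1$. Thus $H_0(A)\cong H(D)$.

**Lemma 2.3.** *Let $P$ be a projective flag and $r\ge0$. Let $f:P\to C$ be a morphism with $f(P^n)\subset C^{n+r}$ for all $n\ge0$. Then $f=\partial s+s\partial$ for a homotopy $s$ with $s(P^n)\subset C^{n+r+1}$.*

*Proof.* Start with $s=0$ on $P^{-1}=0$, and suppose $s$ has been constructed on $P^{n-1}$. Write $P^n=P^{n-1}\oplus Q$ with $Q$ projective. Since $\partial Q\subset P^{n-1}$, the map $f-s\partial$ is defined on $Q$ and takes values in $C^{n+r}$. These values are cycles, because the inductive hypothesis gives $\partial s(\partial x)=f(\partial x)=\partial f(x)$. By Lemma 2.1 and projectivity, there is a map $s:Q\to C^{n+r+1}$ with $\partial s=f-s\partial$ on $Q$. This extends $s$ to $P^n$. The $P^n$ exhaust $P$, so the lemma follows. ∎

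### 2.2. Proof of Theorem 1.1

**Surjectivity:** Let $f:P\to D$ be a morphism. Apply Lemma 2.3 with $r=0$ to $(f,0):P\to C$, and write the resulting homotopy as $s=(s_1,g)$. Then $g(P^n)\subset F^n$. By (2.1), the equation $(f,0)=\partial s+s\partial$ reads
$$f=\varepsilon g+\partial s_1+s_1\partial,\qquad 0=-\partial g+g\partial .$$
So $g:P\to F$ is a flag-preserving morphism with $\varepsilon g\simeq f$.

**Injectivity:** Let $g:P\to F$ be a flag-preserving morphism with $\varepsilon g=\partial a+a\partial$. By (2.1), $(-a,g):\Sigma P\to C$ is a morphism, and it sends $\Sigma P^n$ into $C^{n+1}$. Lemma 2.3 with $r=1$ gives a null-homotopy $(s_1,s_2)$ with $s_2(P^n)\subset F^{n+1}$. The second coordinate of the homotopy equation is $g=-\partial s_2-s_2\partial$. Hence $g$ is zero in $[P,F]_{\rm fl}$. ∎

## 3. Constructing and Comparing Anchored Resolutions

We first construct a resolution by building its cone. The rest of Theorem 1.2 then follows from Theorem 1.1.

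### 3.1. Proof of Theorem 1.2(1)

Let $(A,\delta)$ be a projective resolution of $H(D)$. Put $\Omega_0=H(D)$, and $\Omega_n=\delta(A_n)$ for $n\ge1$. The natural surjection $\pi_n:A_n\to\Omega_n$ has kernel $\Omega_{n+1}$. We construct compatible differentials on the modules
$$C^n=D\oplus\Sigma A_0\oplus\cdots\oplus\Sigma A_{n-1},$$
together with isomorphisms $\lambda_n:H(C^n)\to\Omega_n$. Here $\lambda_0$ is the identity, and for $n\ge1$ the map $\lambda_n$ is induced by minus the projection to the last summand.

Given $C^n$ and $\lambda_n$, lift $\lambda_n^{-1}\pi_n$ to a map from $A_n$ to the cycles of $C^n$. Use this lift as the differential on $\Sigma A_n$. The connecting map of
$$0\to C^n\to C^{n+1}\to\Sigma A_n\to0$$
is then the surjection $\lambda_n^{-1}\pi_n$. Therefore $H(C^n)\to H(C^{n+1})$ is zero, and projection identifies $H(C^{n+1})$ with $\ker\pi_n=\Omega_{n+1}$. This completes the induction and shows that $C=\bigcup C^n$ is exact.

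Write $C=D\oplus\Sigma F$ with $F=\bigoplus A_n$. The differential of $C$ has the form (2.1) for a unique differential on $F$ and a unique morphism $\varepsilon:F\to D$. Since $C$ is exact, $\varepsilon$ is a quasi-isomorphism. The submodules $A_0\oplus\cdots\oplus A_n$ make $F$ a projective flag. Its anchor is $(A,\delta)$, because the sign in $\lambda_n$ cancels the sign in (2.1). ∎

### 3.2. Proof of Theorem 1.2(2)–(5)

**Proof of (2):** Apply Theorem 1.1 to $\varepsilon'$ and the class of $\phi\varepsilon$ in $[F,D']$.

**Proof of (3):** Given anchored resolutions $F$ and $G$ of $D$, use (2) to lift $\mathrm{id}_D$ to $u:F\to G$ and $v:G\to F$. Both $vu$ and $\mathrm{id}_F$ lift $\mathrm{id}_D$, so they are flag homotopic. The same holds for $uv$ and $\mathrm{id}_G$.

**Proof of (4):** The identity map of the target is an anchored resolution. Apply Theorem 1.1 to it.

**Proof of (5):** By (1), there is a quasiminimal resolution $F$. Let $G$ be any anchored resolution, and take $u,v$ as in (3). A flag homotopy induces a chain homotopy of anchors, so $vu$ induces a map homotopic to the identity on the anchor of $F$. By minimality, this map is the identity modulo the maximal ideal. It is therefore an isomorphism by Nakayama's lemma. Induction and the five lemma show that $vu$ is bijective on each $F^n$, so it is an automorphism of flags.

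If $G$ is also quasiminimal, then $uv$ is an automorphism of flags for the same reason, and $u$ is an isomorphism of flags. In general, $e=u(vu)^{-1}v$ is a flag-preserving idempotent of $G$, and $u$ identifies $F$ with its image as a flag. The complementary idempotent $1-e=(1-e)(1-uv)$ is flag homotopic to zero. ∎

## 4. Application to Ranks of Free Flags

We now transfer Walker's inequality [Wal17] from an anchor to its flag, following the strategy of [Van24, §4]. From here on $d=2$. Apart from the initial localization in the proof of Theorem 1.3, $(R,\mathfrak m,k)$ is a commutative Noetherian local ring of dimension $n$.

### 4.1. Tensor Squares and Their Anchors

A **finite flag** is a projective flag of finite rank. Write $h_{\rm ev}$ and $h_{\rm odd}$ for the lengths of even and odd homology, and put $h=h_{\rm ev}+h_{\rm odd}$ and $\chi=h_{\rm ev}-h_{\rm odd}$. An anchor is the direct sum of two complexes whose $i$th terms have parities $i$ and $i+1$. We shift the second by one, so that parity always agrees with homological degree.

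If $X$ is a finite flag whose anchor $A$ has finite length homology, then
$$h(X)\le h(A),\qquad \chi(X)=\chi(A).\tag{4.1}$$
Indeed, the spectral sequence of the finite filtration runs from $E^2=H(A)$ to $H(X)$, and all of its differentials are odd.

Recall that $\psi^2[A]=[LS^2A]-[L\Lambda^2A]$, where the derived squares are formed by the Dold–Kan correspondence [GS87]. If $2$ is a unit, one may use instead the $+1$ and $-1$ eigenspaces of $\tau(x\otimes y)=(-1)^{|x||y|}y\otimes x$ on $A\otimes A$ [BMTW17, 6.14].

**Lemma 4.1.** *Let $D$ and $F$ be homotopy equivalent finite flags. Suppose the anchor $A$ of $F$ has finite length homology. Then*
$$h(F\otimes F)\le \operatorname{rank}D\cdot h(F).$$
*If $2$ is a unit, then also $|\chi\psi^2[A]|\le h(F\otimes F)$.*

*Proof.* We have $F\otimes F\simeq D\otimes F$. The quotients of the filtration $D^i\otimes F$ are sums of copies of $F$ and $\Sigma F$, with $\operatorname{rank}D$ copies in all. This gives the first inequality.

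The tensor product filtration makes $F\otimes F$ a finite flag with anchor $A\otimes A$. The idempotents $(1\pm\tau)/2$ split it into flags $T_\pm$ anchored on the eigenspaces of $A\otimes A$. By (4.1),
$$|\chi\psi^2[A]|=|\chi(T_+)-\chi(T_-)|\le h(T_+)+h(T_-)=h(F\otimes F).\qquad\blacksquare$$

### 4.2. Proof of the Rank Bound

We use two published facts about complexes. Suppose $R$ is complete of prime characteristic $p$ with perfect residue field, and let $\varphi$ denote extension of scalars along Frobenius. Let $A$ be a bounded complex of finite free modules with finite length homology.

* The limit $\chi_\infty(A)=\lim_e p^{-en}\chi(\varphi^eA)$ exists [Rob98, 7.3.3], and $\chi_\infty\psi^2[A]=2^n\chi_\infty(A)$ [KR00, 3.1].
* If $A$ is nonexact and lies in degrees $0,\dots,n$, then $\lim_e p^{-en}h(\varphi^eA)=\chi_\infty(A)>0$. See [Rob98, proof of 7.3.5] and [VW23, §2].

**Proposition 4.2.** *In the setting of Lemma 4.1, suppose $A$ is nonexact and lies in degrees $0,\dots,n$. If $R$ has odd prime characteristic, then $\operatorname{rank}D\ge2^n$.*

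*Proof.* After a flat local extension $R\to R'$ with maximal ideal $\mathfrak mR'$, we may assume that $R$ is complete with perfect residue field (see [Wal17, §3]). Lemma 4.1 and (4.1), applied to $\varphi^eD\simeq\varphi^eF$, give
$$\chi\psi^2[\varphi^eA]\le\operatorname{rank}D\cdot h(\varphi^eA).$$
Forming the eigenspaces of $\tau$ commutes with $\varphi$. Dividing by $p^{en}$ and taking limits therefore gives $2^n\chi_\infty(A)\le\operatorname{rank}D\cdot\chi_\infty(A)$. Now cancel $\chi_\infty(A)>0$. ∎

*Proof of Theorem 1.3.* Localize at $\mathfrak p$ and suspend if necessary, so that $M=H(D)$ is even, nonzero and of finite length. We may assume that $D$ has finite rank. Let $\varepsilon:F\to D$ be quasiminimal. By the Auslander–Buchsbaum formula, its anchor $A$ has length $\operatorname{depth}R\le n$.

Theorem 1.1 gives $g:D\to F$ with $\varepsilon g\simeq\mathrm{id}_D$. By Theorem 1.2(4), $g\varepsilon$ is homotopic to a flag-preserving map. That map lifts $\mathrm{id}_D$, so it is homotopic to $\mathrm{id}_F$. Thus $D\simeq F$.

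In case (1) we have
$$2^n\ell(M)=\chi\psi^2[A]\le h(F\otimes F)\le\operatorname{rank}D\cdot\ell(M).$$
Both inequalities come from Lemma 4.1 when $2$ is a unit. Otherwise the first is Proposition A.2. Case (2) is Proposition 4.2 in positive characteristic and Proposition A.1 in characteristic zero. ∎

**Remark 4.3.** The same reasoning applies to cyclic Adams operations. Let $q$ be a prime invertible in $R$, and suppose $R$ contains a primitive $q$th root of unity. Each eigenspace of the cyclic permutation of $X^{\otimes q}$ is cut out by a flag-preserving idempotent. Its formation therefore commutes with taking anchors. It also preserves homotopy equivalences, because a summand of a contractible cone is contractible.

The operation $\psi^m_{cyc}$ is a signed sum of composites of these functors, for primes $q\mid m$. In the setting of Lemma 4.1, (4.1) thus gives $\chi\psi^m_{cyc}[D]=\chi\psi^m_{cyc}[A]$. Applying $\varphi^e$ before taking $\chi$ gives the same equality for $\chi_\infty$. This is the reduction to complexes that yields the identities of [Van24, Corollary 4.12].

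## Appendix A. The Remaining Characteristics

This appendix treats the two cases of Theorem 1.3 that lie outside [Van24, Theorem 4.15].

### A.1. Equicharacteristic Zero

As in [VW23], we reduce to positive characteristic. Consider a finite system of polynomial equations over $\mathbb Z$ in unknowns $X_1,\dots,X_n,Y_1,\dots,Y_m$. Suppose it has a solution in a Noetherian local ring containing a field, with the $X_i$ forming a system of parameters. Hochster's finiteness theorem [BH98, Theorem 8.4.1] states that it then has such a solution in a Noetherian local ring of prime characteristic.

**Proposition A.1.** *Proposition 4.2 also holds when $R$ contains $\mathbb Q$ and $A$ is the minimal free resolution of a nonzero even module $M$ of finite length.*

*Proof.* Choose a system of parameters $x_1,\dots,x_n$ in $\operatorname{Ann}M$, and homogeneous bases adapted to the two flags. The following data exist over $R$ and are described by finitely many polynomial equations over $\mathbb Z$:

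* the odd, strictly block triangular, square-zero differentials of $D$ and $F$;
* maps and homotopies exhibiting $D\simeq F$;
* a null-homotopy for each $x_i$ acting on $A$;
* for each entry of $A_1\to A_0$, an expression of one of its powers as a linear combination of the $x_i$;
* an inverse of $2$.

Hochster's theorem produces such data over an $n$-dimensional local ring of prime characteristic, necessarily odd. The third item makes the homology of the new anchor of finite length, and the fourth makes its $H_0$ nonzero. The ranks are unchanged, so Proposition 4.2 applies. ∎

### A.2. Residue Characteristic Two

Here group homology replaces the eigenspaces of $\tau$. The use of derived squares and Frobenius for rank bounds at the prime $2$ comes from [VW23]. The use of Tate homology of the tensor square comes from [Van26]. Step 3 is a graded, truncated version of the degeneration in [BE22, §3].

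**Proposition A.2.** *Suppose $2\in\mathfrak m$ is a nonzerodivisor. Let $F$ be a finite flag whose anchor $A$ is the minimal free resolution of a nonzero even module of finite length. Then $\chi\psi^2[A]\le h(F\otimes F)$.*

*Proof.* Let $G=\{1,\tau\}$ act on $T=F\otimes F$ and on its anchor $B=A\otimes A$. For a bounded complex $W$ of $R[G]$-modules with finite length homology, use group hyperhomology to define
$$\sigma(W)=\sum_{i\le m}(-1)^i\,\ell\, H_i(G;W),\qquad m\gg0\text{ even}.$$

**Step 1: $\sigma(W)$ is independent of $m$, and $\sigma(W)\le h_{\rm ev}(W)$.**

The only simple $R[G]$-module is $k$, and $H_i(G;k)=k$ for all $i\ge0$. So $W$ is built by exact triangles from shifts of $k$, one for each composition factor of $H(W)$.

In large degrees $H_i(G;-)$ is naturally $2$-periodic. Hence $\ell H_m(G;-)-\ell H_{m-1}(G;-)$ is additive on triangles for $m\gg0$. It vanishes on shifts of $k$, and therefore on $W$. Thus $\sigma(W)$ is independent of $m$, and $\sigma(\Sigma^2W)=\sigma(W)$.

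For a triangle $W'\to W\to W''$, truncating the long exact sequence at degree $m$ gives
$$\sigma(W)\le\sigma(W')+\sigma(W''),\tag{A.1}$$
with equality if $H_{m+1}(G;W)\to H_{m+1}(G;W'')$ is onto. Since $\sigma(k)=1$ and $\sigma(\Sigma k)=0$, the bound follows.

**Step 2: $\sigma(B)=\chi(LS^2A)$, and $H_i(G;B_0)\to H_i(G;B)$ is onto for odd $i\gg0$.**

Let $\Phi$ be extension of scalars along $R\to R/2R$, $a\mapsto a^2$. For a finite free module $P$ with basis $e_j$, the $R[G]$-module $P\otimes P$ is the sum of a free module and the trivial module with basis $e_j\otimes e_j$. Since $2$ is a nonzerodivisor, there are natural isomorphisms
$$H_q(G;P\otimes P)\cong\begin{cases}S^2P&q=0,\\ \Phi P&q\text{ odd},\\ 0&q>0\text{ even}.\end{cases}$$
The middle one is induced by $x\mapsto x\otimes x$.

Let $K$ be the simplicial module corresponding to $A$. The shuffle map from $B$ to the normalization of $K\otimes K$ is an equivariant quasi-isomorphism. Filtering by simplicial degree gives a first quadrant spectral sequence converging to $H_{p+q}(G;B)$, with
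$$E^2_{p,0}=H_p(LS^2A),\qquad E^2_{p,q}=H_p(\Phi A)\quad(q\text{ odd}),$$
and all other rows zero. The complex $LS^2A$ is bounded. Both $LS^2A$ and $\Phi A$ have finite length homology, because $A$ is contractible at every nonmaximal prime.

The acyclicity lemma [PS73, 1.8] says that a finite free complex in degrees $0,\dots,s$, over a local ring of depth at least $s$, is exact in positive degrees if its homology there has finite length. Now $A$ has length $r=\operatorname{depth}R$, and $R/2R$ has depth $r-1$. Applying the lemma to $\Phi A_r\to\cdots\to\Phi A_1$ gives $H_p(\Phi A)=0$ for $p\ge2$.

In large odd total degree, $E^2$ is therefore concentrated in column $0$. This proves the surjectivity claim. It also shows that no differential leaves total degree $m+1$ from the second page on. So $\sigma(B)$ can be computed on $E^2$:
$$\sigma(B)=\chi(LS^2A)-\tfrac m2\,\chi(\Phi A).$$
The left side is independent of $m$, so $\chi(\Phi A)=0$.

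**Step 3: $\sigma(B)\le h_{\rm ev}(T)$.**

Split the filtration of $F$, so that $T=\bigoplus_{i=0}^{2r}B_i$. Since $B_i$ has parity $i$, the differential of $T$ is a sum $\sum_{j\ge0}\partial_j$ of equivariant maps $\partial_j:B_i\to B_{i-1-2j}$. Here $\partial_0$ is the differential of $B$. Give $t$ degree $2$ and form the bounded complex
$$W_N=\Big(B\otimes_RR[t]/(t^N),\ \sum_jt^j\partial_j\Big).$$
Multiplication by $t$ gives exact sequences
$$0\to\Sigma^2W_{N-1}\to W_N\to B\to0 .$$
The inclusion $B_0\to B$ factors through $W_N$. By Step 2, equality holds in (A.1) for these sequences. Step 1 then gives
$$N\sigma(B)=\sigma(W_N)\le h_{\rm ev}(W_N).$$

The complex $W_N$ lies in degrees $0,\dots,2N-2+2r$, and the same sequences give $\ell H_i(W_N)\le h(B)$ for every $i$. For $2r<i<2N-1$, setting $t=1$ identifies $H_i(W_N)$ with the homology of $T$ in parity $i$. Hence $h_{\rm ev}(W_N)/N\to h_{\rm ev}(T)$ as $N\to\infty$, which proves the claim.

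Finally, the natural sequence $0\to\Lambda^2P\to P\otimes P\to S^2P\to0$ gives $[LS^2A]+[L\Lambda^2A]=[B]$. Combining this with (4.1) and Steps 2 and 3,
$$\chi\psi^2[A]=2\chi(LS^2A)-\chi(T)\le2h_{\rm ev}(T)-\chi(T)=h(T).\qquad\blacksquare$$

## References

[ABI07] L. L. Avramov, R.-O. Buchweitz and S. Iyengar, *Class and rank of differential modules*, Invent. Math. **169** (2007), 1–35.

[BE22] M. K. Brown and D. Erman, *Minimal free resolutions of differential modules*, Trans. Amer. Math. Soc. **375** (2022), 7509–7528.

[BH98] W. Bruns and J. Herzog, *Cohen–Macaulay rings*, revised ed., Cambridge University Press, 1998.

[BMR14] T. Barthel, J. P. May and E. Riehl, *Six model structures for DG-modules over DGAs: model category theory in homological action*, New York J. Math. **20** (2014), 1077–1159.

[BMTW17] M. K. Brown, C. Miller, P. Thompson and M. E. Walker, *Cyclic Adams operations*, J. Pure Appl. Algebra **221** (2017), 1589–1613.

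[GM74] V. K. A. M. Gugenheim and J. P. May, *On the theory and applications of differential torsion products*, Mem. Amer. Math. Soc. **142** (1974).

[GS87] H. Gillet and C. Soulé, *Intersection theory using Adams operations*, Invent. Math. **90** (1987), 243–277.

[Hue04] J. Huebschmann, *Minimal free multi models for chain algebras*, arXiv:math/0405172 (2004).

[KR00] K. Kurano and P. C. Roberts, *Adams operations, localized Chern characters, and the positivity of Dutta multiplicity in characteristic 0*, Trans. Amer. Math. Soc. **352** (2000), 3103–3116.

[PS73] C. Peskine and L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS **42** (1973), 47–119.

[Rob98] P. C. Roberts, *Multiplicities and Chern classes in local algebra*, Cambridge University Press, 1998.

[Van24] K. VandeBogert, *Flagged perturbations and anchored resolutions*, arXiv:2408.02749 (2024).

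[Van26] K. VandeBogert, *Carlsson's conjecture and the generalized total rank conjecture in characteristic two*, arXiv:2607.22844 (2026).

[VW23] K. VandeBogert and M. E. Walker, *The total rank conjecture in characteristic two*, arXiv:2305.09771 (2023).

[Wal17] M. E. Walker, *Total Betti numbers of modules of finite projective dimension*, Ann. of Math. **186** (2017), 641–646.
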